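\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oe}{\Omega_\ep}
\newcommand{\dirac}{\boldsymbol{\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title[Interior blow-up for a critical Neumann problem]{Interior blow-up for the critical Lin--Ni--Takagi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann problem
$$
-\Delta u+\mu u=u^{\frac{N+2}{N-2}},\quad u>0\quad\mbox{in }\Omega,\qquad \partial_\nu u=0\quad\mbox{on }\partial\Omega,
$$
in a smooth bounded domain $\Omega\subset\R^N$, $N\geq3$. We prove that solutions can have an isolated interior blow-up point as $\mu\to\infty$ if and only if $N\leq5$. For $N=3,4,5$, such solutions exist in every domain, for all $\mu$ outside a set of finite measure. If the domain is symmetric about one of its points, they exist for all large $\mu$ and have bounded energy. For $N\geq6$, isolated interior blow-up points are excluded without any assumption on the energy.
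\end{abstract}

\maketitle

\section{Introduction}
In the Keller--Segel model with logarithmic sensitivity, a population of density $\varrho$ drifts towards a chemical $u$ that it produces:
$$
\partial_t\varrho=\Delta\varrho-p\diver(\varrho\nabla\ln u),\qquad \partial_tu=\Delta u-\mu u+\varrho .
$$
If nothing crosses the boundary of the smooth bounded domain $\Omega\subset\R^N$, then at equilibrium $\varrho$ is a multiple of $u^p$. After a normalization one arrives at the equation of Lin, Ni, and Takagi \cite{LNT},
\begin{equation}\label{lnt}
\left\{\begin{array}{rcll}
-\Delta u+\mu u&=&u^p,\ u>0&\mbox{in }\Omega\\
\partial_\nu u&=&0&\mbox{on }\partial\Omega .
\end{array}\right.
\end{equation}
For subcritical $p$ and large $\mu$, there are solutions with any number of interior peaks and any number of boundary peaks \cite{GW}.

Throughout this paper $N\geq3$ and $p=\frac{N+2}{N-2}$ is the critical exponent. Peaks are then modeled on the bubbles
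$$
U_{\delta,\xi}(x)=\left(\frac{\sqrt{N(N-2)}\,\delta}{\delta^2+|x-\xi|^2}\right)^{\frac{N-2}2},
$$
which solve $-\Delta U=U^p$ in $\R^N$ and satisfy $\int|\nabla U|^2=\int U^{p+1}=S^{N/2}$, where $S$ is the Sobolev constant. Given solutions $u_k$ with $\mu_k\to\infty$, their \emph{blow-up set} $\mathcal S$ consists of the points of $\overline\Omega$ that have no neighborhood on which the sequence is bounded. We speak of \emph{bounded energy} when $\int_\Omega u_k^{p+1}\leq C$. In that case $\mathcal S$ is finite along a subsequence (see Lemma \ref{epsreg}).

Blow-up at the boundary has been studied in detail, starting with the least energy solutions of Adimurthi and Mancini \cite{AM} and X.-J. Wang \cite{W}; see for instance \cite{APY,NPT}. For interior points, the results with bounded energy are negative. Solutions having \emph{only} interior peaks were ruled out in higher dimensions by Cao, Noussair, and Yan \cite{CNY} and Ghoussoub, Gui, and Zhu \cite{GGZ}, and for $N=3$ by Rey \cite{Rey}. Esposito \cite{E} proved that $\mathcal S\subset\partial\Omega$ when $N\geq7$. These works leave open the question of interior blow-up, as it is called in \cite{Rey}:
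\begin{center}
\emph{can solutions with bounded energy blow up at a point of $\Omega$ as $\mu\to\infty$?}
\end{center}

To our knowledge, the only positive results for large $\mu$ concern the ball and have unbounded energy. For $N=3,4,5$, L. Wang and Wei \cite{WW} found radial solutions with a boundary layer and a bubble at the center, following a construction of Wei and Yan \cite{WY} for Schr\"odinger equations. Clusters at the center were added in \cite{WZ}. The interior bubbles of \cite{DMRW} appear in another regime, where $\mu$ tends to a finite value.

\medskip
Our starting point is the work of Bonheure, Casteras, and Rom\'an \cite{BCR} on the equation $-\Delta u+u=\lambda e^u$ in the disk. They attach a bubble at the origin to a solution concentrating on the boundary. The bubble sits on the background which the boundary creates, and the value of that background at the origin dictates its size, which is exponentially small. We show that this mechanism, which is also the one at work in \cite{WW,WY}, decides the question above. Our first result holds in an arbitrary domain. We denote by $w$ the even positive decaying solution of $-w''+w=w^p$ in $\R$.

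\begin{thm}\label{T1}
Let $N\in\{3,4,5\}$, let $\Omega\subset\R^N$ be a smooth bounded domain, and set $d_*=\max_{\overline\Omega}\dist(\cdot,\partial\Omega)$. There is a set $\mathcal R\subset(0,\infty)$ of finite Lebesgue measure such that, for every $\mu\notin\mathcal R$, problem \eqref{lnt} has a solution $u_\mu$ with the following properties as $\mu\to\infty$. There are $\xi_\mu\in\Omega$ and $\delta_\mu>0$ such that
$$
u_\mu-U_{\delta_\mu,\xi_\mu}\to0\ \mbox{ in }L^{p+1}_{\rm loc}(\Omega),\qquad \dist(\xi_\mu,\partial\Omega)\to d_*,\qquad \frac{\ln\delta_\mu}{\sqrt\mu}\to-\kappa_Nd_*,
$$
where $\kappa_3=\kappa_5=2$ and $\kappa_4=1$. Moreover, as measures on $\overline\Omega$,
$$
\mu^{-\frac{N-1}2}u_\mu^{p+1}\rightharpoonup\Big(\int_0^\infty w^{p+1}\Big)\,\mathcal H^{N-1}|_{\partial\Omega}.
$$
\end{thm}

The layer can be replaced by two boundary peaks. This gives a positive answer to the question in the bounded energy class. We write $\dirac_x$ for the Dirac mass at $x$.

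\begin{thm}\label{T2}
Let $N\in\{3,4,5\}$ and let $\Omega\subset\R^N$ be a smooth bounded domain with $0\in\Omega=-\Omega$. For every large $\mu$, problem \eqref{lnt} has an even solution $u_\mu$ with $\int_\Omega u_\mu^{p+1}<2S^{N/2}$. Every sequence $\mu\to\infty$ has a subsequence along which, for some $P\in\partial\Omega$,
\begin{equation}\label{three}
u_\mu^{p+1}\rightharpoonup S^{N/2}\Big(\dirac_0+\tfrac12\dirac_P+\tfrac12\dirac_{-P}\Big).
\end{equation}
\end{thm}

The restriction on the dimension is sharp, and interior bubbles are always exponentially high.

\begin{thm}\label{T3}
Let $N\geq3$ and let $u_k$ solve \eqref{lnt} with $\mu=\mu_k\to\infty$. Let $B\Subset\Omega$ be a ball with $\partial B\cap\mathcal S=\emptyset$. There is $c>0$ such that, for every large $k$,
$$
\mbox{either}\quad\sup_Bu_k\leq e^{-c\sqrt{\mu_k}},\qquad\mbox{or}\quad N\leq5\ \mbox{ and }\ \sup_Bu_k\geq e^{c\sqrt{\mu_k}}.
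$$
In particular, if $N\geq6$, then $\mathcal S$ has no isolated point in $\Omega$, and solutions with bounded energy tend to zero locally uniformly in $\Omega$.
\end{thm}

Compared with \cite{E}, Theorem \ref{T3} includes the borderline case $N=6$ and needs no energy bound. We do not determine which non-symmetric domains admit interior blow-up with bounded energy.

\medskip
The three proofs rest on one balance. Set $\ep=\mu^{-1/2}$, $\Oe=\ep^{-1}\Omega$, and $v(x)=\ep^{\frac{N-2}2}u(\ep x)$. Then \eqref{lnt} becomes
\begin{equation}\label{scaled}
-\Delta v+v=v^p,\quad v>0\quad\mbox{in }\Oe,\qquad\partial_\nu v=0\quad\mbox{on }\partial\Oe .
\end{equation}
Because of the term $v$, a bubble $U_{\delta,\xi}$ has an energy cost of order $\delta$ if $N=3$, $\delta^2|\ln\delta|$ if $N=4$, and $\delta^2$ if $N\geq5$. On top of a solution $V$, it gains an amount of order $\delta^{\frac{N-2}2}V(\xi)$. The gain dominates as $\delta\to0$ exactly when $N\leq5$. If $V$ concentrates on the boundary, then $V(\xi)$ is exponentially small, and so is the value of $\delta$ at which the two terms balance. This leaves room for any polynomial loss in the linear theory, which is what allows us to dispense with symmetry in Theorem \ref{T1}.

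\medskip
Section \ref{sec2} provides the boundary layer. The bubble is added to it in Section \ref{sec3}, and the resulting error is measured in Section \ref{sec4}. Section \ref{sec5} treats the linearized operator, and Theorem \ref{T1} follows in Section \ref{sec6} by a finite-dimensional reduction. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{sec7} and \ref{sec8}, which can be read independently of the others. Two elliptic estimates are collected in the appendix.

\section{The boundary layer}\label{sec2}
In Sections \ref{sec2}--\ref{sec7} we assume $N\leq5$, so that $p>2$. Let $d(x)=\dist(x,\partial\Oe)$. We equip $H=H^1(\Oe)$ with its usual inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The Sobolev and trace constants are uniform in $\ep\leq1$. The solutions of \eqref{scaled} are the nonzero critical points of
$$
J(v)=\frac12\|v\|^2-\frac1{p+1}\int_{\Oe}v_+^{p+1}.
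$$
We regard $J'(v)$ as an element of $H$, and write $J''(v)=I-A[v_+^{p-1}]$, where
$$
\langle A[q]\phi_1,\phi_2\rangle=p\int_{\Oe}q\,\phi_1\phi_2,\qquad \|A[q]\|\leq C\min\{\|q\|_\infty,\|q\|_{N/2}\}.
$$
The functional $J$ is of class $C^3$. By H\"older's inequality,
\begin{equation}\label{third}
\|J'''(v_1+v_2)\|\leq C\big(\|v_1\|_\infty^{p-2}+\|v_2\|_{p+1}^{p-2}\big).
\end{equation}
We denote by $G$ the decaying fundamental solution of $-\Delta+1$ in $\R^N$. It is positive, $\int G=1$, $G\leq C|x|^{2-N}$, and
$$
c|x|^{-N}e^{-|x|}\leq G\leq G+|\nabla G|\leq Ce^{-|x|}\quad\mbox{for }|x|\geq1.
$$

Boundary layers, and the way to avoid their resonances, are due to Malchiodi and Montenegro \cite{MM1,MM2}. We give a proof along their lines, since we need the bound on the inverse and the behavior far from the boundary.

\begin{prop}\label{layer}
Let $K=N+3$. There is a set $\mathcal R\subset(0,\infty)$ of finite measure such that, for $\mu=\ep^{-2}\notin\mathcal R$, problem \eqref{scaled} has a solution $V$ with $\|J''(V)^{-1}\|\leq C\ep^{-K}$. Uniformly in $\Oe$, as $\ep\to0$,
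\begin{equation}\label{decay}
V=w(d)+o(1),\qquad V\leq Ce^{-d/2},\qquad\ln V=-d+o(\ep^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Let $\ep_n=2^{-n}$ with $n$ large, let $\ep\in(\ep_{n+1},\ep_n]$, and put $T=n^2$. Note that $e^{-cT}$ is smaller than any power of $\ep$.

\smallskip
\noindent{\bf Step 1.} An expansion to high order.

We use the coordinates $(y,t)\in\partial\Omega\times[0,T]$ given by $x=\ep^{-1}y-t\nu(y)$. In them, $t=d$ and
$$
\Delta=\partial_t^2+\ep\,b(y,\ep t)\partial_t+\ep^2\Delta_{g_{\ep t}},
$$
where $b$ is smooth and $g_\sigma$ is a smooth family of metrics on $\partial\Omega$.

Consider $\mathcal L=-\partial_t^2+1-pw^{p-1}$ on $(0,\infty)$, with the Neumann condition at $0$. On the whole line, the kernel of this operator is spanned by $w'$, which is odd and has one zero. Hence $\mathcal L$ has one negative eigenvalue, and the rest of its spectrum is positive and bounded away from zero. Its Green's function is $O(e^{-|t-t'|})$. It follows that $\mathcal L$ is invertible on the class $\mathcal E$ of smooth functions of $(y,t)$ each of whose derivatives is $O((1+t)^Ce^{-t})$ for some $C$.

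Let $k=2K+N$ and $w_0=w$, and insert $\sum_{j=0}^k\ep^jw_j$ in the equation. The coefficient of $\ep^j$ gives $\mathcal Lw_j=f_j$. Here $f_j$ is a sum of derivatives of $w_0,\dots,w_{j-1}$ with coefficients polynomial in $t$, and of products $w^{p-l}w_{i_1}\cdots w_{i_l}$ with $i_1,\dots,i_l<j$. Since $w\geq ce^{-t}$, we have $f_j\in\mathcal E$, and we obtain $w_j\in\mathcal E$ recursively.

For $t\leq T$ the sum equals $w(1+O(\ep T^C))$. Let $\chi$ be a cut-off function equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$, and set $\widetilde V=\chi(t/T)\sum_{j=0}^k\ep^jw_j$. By Taylor's formula,
\begin{equation}\label{res}
|-\Delta\widetilde V+\widetilde V-\widetilde V^p|\leq C\ep^{k+1}\ \mbox{ in }\Oe,\qquad\partial_\nu\widetilde V=0\ \mbox{ on }\partial\Oe.
\end{equation}

\smallskip
\noindent{\bf Step 2.} A spectral gap in the strip.

Let $\lambda_i(\ep)$ be the eigenvalues of $\widetilde L=-\Delta+1-p\widetilde V^{p-1}$ in $\{d<T\}$, with the Neumann condition at $t=0$ and the Dirichlet condition at $t=T$. On the fixed cylinder $\partial\Omega\times(0,T)$, they are the eigenvalues of the form
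$$
Q_\ep(\phi)=\int\Big(\phi_t^2+\ep^2|\nabla_y\phi|^2_{g_{\ep t}}+(1-p\widetilde V^{p-1})\phi^2\Big)j_\ep\,dy\,dt
$$
with respect to $M_\ep(\phi)=\int\phi^2j_\ep$, where $j_\ep=(\det g_{\ep t}/\det g_0)^{1/2}$. Let $Q^0_\ep$ be the form obtained by replacing $g_{\ep t},\widetilde V,j_\ep$ with $g_0,w,1$. Put $\|\phi\|_\ep^2=\int(\phi_t^2+\ep^2|\nabla_y\phi|^2+\phi^2)$. Up to errors $o(1)\|\phi\|_\ep^2$, we have
$$
Q_\ep=Q_\ep^0,\qquad\ep\partial_\ep Q_\ep(\phi)=2\ep^2\int|\nabla_y\phi|^2,\qquad\ep\partial_\ep M_\ep=0 .
$$

Let $\phi$ be an eigenfunction with eigenvalue $\lambda\in[-1,1]$ and $M_\ep(\phi)=1$. Then $\|\phi\|_\ep\leq C$. Write $\phi=\phi_1+\phi_2$, where for each $y$ the function $\phi_1(y,\cdot)$ is the projection of $\phi(y,\cdot)$ on the first eigenfunction of $\mathcal L$ in $(0,T)$. The first eigenvalue of that operator is at most $-c$, and the second is at least $c$, with $c>0$ independent of $T$. Testing the eigenvalue equation with $\phi_2-\phi_1$ gives
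$$
C|\lambda|+o(1)\geq Q_\ep^0(\phi_2)-Q_\ep^0(\phi_1)\geq c\int\phi^2-\ep^2\int|\nabla_y\phi|^2 .
$$
So there is $\lambda_*>0$ such that $\ep^2\int|\nabla_y\phi|^2\geq c/2$ whenever $|\lambda|\leq\lambda_*$.

The functions $\lambda_i$ are Lipschitz. At a point of differentiability, $\lambda_i'=(\partial_\ep Q_\ep-\lambda_i\partial_\ep M_\ep)(\phi)$ for some normalized eigenfunction $\phi$; see \cite{Kato}. Hence $\lambda_i'\geq c/(2\ep)$ almost everywhere on $\{|\lambda_i|<\lambda_*\}$. Therefore $\{|\lambda_i|\leq2\ep_n^K\}$ is an interval of length at most $C\ep_n^{K+1}$.

By Weyl's bound on the cylinder, $\lambda_i>1$ for $i>C\ep_n^{-N}$. Discarding a set of values of $\ep$ of measure $C\ep_n^4$, we thus have $|\lambda_i|>2\ep^K$ for all $i$. The corresponding values of $\mu$ have measure at most $C\ep_n$, which is summable in $n$. We let $\mathcal R$ be the union of these sets and of a large bounded interval.

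\smallskip
\noindent{\bf Step 3.} The exact solution.

Suppose that $\widetilde L$ has a Neumann eigenfunction $\phi$ in $\Oe$ with $\|\phi\|_2=1$ and eigenvalue $|\lambda|\leq\ep^K$. We have $1-p\widetilde V^{p-1}-\lambda\geq\frac12$ when $d$ exceeds a fixed constant. Testing with $e^{d/2}\phi$ therefore gives $\int e^{d/2}(|\nabla\phi|^2+\phi^2)\leq C$. Then
$$
\|(\widetilde L-\lambda)(\chi(t/T)\phi)\|_2\leq Ce^{-T/8},\qquad\|\chi(t/T)\phi\|_2\geq\tfrac12,
$$
which contradicts Step 2. Hence $\|\widetilde L^{-1}\|_{L^2\to L^2}\leq\ep^{-K}$.

If $J''(\widetilde V)\phi=f$, then $\widetilde L(\phi-f)=p\widetilde V^{p-1}f$ and $\|\phi-f\|\leq C\|\phi\|_2$. Thus $\|J''(\widetilde V)^{-1}\|\leq C\ep^{-K}$. By \eqref{res}, $\|J'(\widetilde V)\|\leq C\ep^{2K+2}$. In view of \eqref{third}, the contraction principle yields a critical point $V=\widetilde V+\phi$ with $\|\phi\|\leq\ep^{K+1}$. Lemma \ref{epsreg}, applied to $|\phi|$, gives $\|\phi\|_\infty\leq C\ep^{K+1}$. This proves the bound on $J''(V)^{-1}$ and the first assertion in \eqref{decay}.

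\smallskip
\noindent{\bf Step 4.} Decay.

Fix $\sigma\in(0,\frac14]$. There is $t_\sigma$ such that $V^{p-1}\leq\sigma$ on $\{d\geq t_\sigma\}$ for small $\ep$. In the ball of center $x$ and radius $d(x)-t_\sigma$, we compare $V$ with the radial solution of $\Delta f=(1-\sigma)f$. This gives $V(x)\leq C_\sigma e^{-(1-2\sigma)d(x)}$.

For the lower bound, take $x'\notin\overline\Oe$ with $\dist(x',\Oe)=1$ and $|x-x'|=d(x)+1$. Since $-\Delta V+V\geq0$ and $V\geq c$ on $\partial\Oe$, the maximum principle gives $V\geq cG(\cdot-x')$. Hence $V(x)\geq c(1+d(x))^{-N}e^{-d(x)}$. As $d\leq d_*/\ep$, we obtain \eqref{decay}.
\end{proof}

\section{The approximate solution}\label{sec3}
From now until the end of Section \ref{sec6}, $\mu\notin\mathcal R$. For $U=U_{\delta,\xi}$ we set
$$
W=G*U^p,\qquad\psi=U-W=G*U .
$$
Thus $-\Delta W+W=U^p$ in $\R^N$, and $0<W,\psi<U$. Our approximate solution is $V+W$.

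It is convenient to use the parameter $a=\delta^{\frac{N-2}2}$, for which $\int U^p=c_0a$ with $c_0=c_0(N)>0$. Define
$$
s=\min\{2,p-1\},\qquad\tau=e^{-d_*/\ep},\qquad E=\tau^{\frac s{s-1}} .
$$
So $s=2$ for $N=3,4$, and $s=\frac43$ for $N=5$. We fix a small $\eta>0$ and let $(a,\xi)$ range over $\mathcal I\times\overline{\mathcal D}$, where
$$
\mathcal I=\{a:\tau^{1+2\eta}\leq a^{s-1}\leq\tau^{1-2\eta}\},\qquad\mathcal D=\{\xi\in\Oe:\ep\,d(\xi)>(1-\eta)d_*\}.
$$
We write $X\lesssim Y$ if $|X|\leq\tau^{-C\eta}Y$ for small $\ep$, with $C$ independent of $\eta$. This notation absorbs all powers of $\ep$. In particular,
$$
a\tau\lesssim E,\qquad a^p\leq a^s\lesssim E,\qquad E\lesssim aV(\xi),\qquad\tau\leq E^{1/4}.
$$
Finally, we put $r=|x-\xi|$, $B=B_2(\xi)$, $q=\frac{2N}{N+2}$, and
$$
\partial_0=a\,\partial_a=\tfrac2{N-2}\delta\,\partial_\delta,\qquad\partial_i=\delta\,\partial_{\xi_i}\quad(1\leq i\leq N).
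$$

\begin{lem}\label{basic}
For $0\leq i\leq N$, the following hold.
\begin{enumerate}
\item[(i)] $|\partial_iU|\leq CU$, $|\partial_iW|\leq CW$, and $|\partial_i\psi|\leq C\psi$.
\item[(ii)] $W+|\nabla W|+|\nabla\partial_iW|\leq C(ae^{-r}+a^pr^{-N-2})$ for $r\geq2$.
\item[(iii)] $\|\psi\|_\infty\lesssim\tau$, $\int_B(U^2+U^{p-1})\lesssim E$, and $\|U^{p-1}\|_{L^q(\R^N)}+\|U\|_{L^q(B)}\leq Ca$.
\item[(iv)] $V\lesssim\tau$ in $B$, and $VW\lesssim E$ in $\Oe\setminus B$.
\item[(v)] The quantity $\Theta=\int_{\R^N}U^p\psi=\int_{\R^N}UW$ satisfies
$$
\Theta=a^s\tau^{o(1)},\qquad\partial_0\Theta=(s+o(1))\Theta .
$$
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (i) is explicit, and the other two follow because $G>0$. For (ii), we split $U^p$ into its restriction to $B_1(\xi)$, whose integral is at most $c_0a$, and the remainder, which is at most $Ca^pr^{-N-2}$.

For (iii), we use $U\leq Ca(\delta^2+r^2)^{\frac{2-N}2}$. We find that $\|\psi\|_\infty=\int GU_{\delta,0}$ is at most $Ca$, $Ca|\ln a|$, $Ca^{1/3}$ for $N=3,4,5$, respectively. Likewise $\int_B(U^2+U^{p-1})$ is at most $C\delta$, $C\delta^2|\ln\delta|$, $C\delta^2$. The bounds in $L^q$ hold because $(N-2)q<N<4q$ for $N\leq5$.

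Since $d(x)\geq d(\xi)-r$, \eqref{decay} gives $V\lesssim\min\{1,\tau e^r\}$. Together with (ii), this proves (iv).

For (v), let $f$ be the Fourier transform of $U_{1,0}^p$. It is continuous and square integrable, and $f(0)\neq0$. By Plancherel's theorem,
$$
\Theta=c\,\delta^2\int\frac{|f(\zeta)|^2\,d\zeta}{|\zeta|^2(\delta^2+|\zeta|^2)},\qquad\delta\partial_\delta\Theta=2c\,\delta^2\int\frac{|f(\zeta)|^2\,d\zeta}{(\delta^2+|\zeta|^2)^2}.
$$
For $N=3,4,5$, the first expression is asymptotic to a positive multiple of $\delta$, $\delta^2|\ln\delta|$, $\delta^2$. The ratio of the second to the first tends to $1$, $2$, $2$. For $N=3$ this uses $\int_0^\infty(1+t^2)^{-1}dt=2\int_0^\infty t^2(1+t^2)^{-2}dt$.
\end{proof}

\section{The error estimate}\label{sec4}
We first measure the error $R=J'(V+W)$.

\begin{lem}\label{error}
We have $\|R\|+\|\partial_0R\|\lesssim E$.
\end{lem}

\begin{proof}
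For $\phi\in H$,
$$
\langle R,\phi\rangle=\int_{\Oe}\big(U^p+V^p-(V+W)^p\big)\phi+\int_{\partial\Oe}\phi\,\partial_\nu W .
$$
On $\partial\Oe$ we have $r\geq d(\xi)$, so $|\nabla W|+|\nabla\partial_0W|\lesssim E$ there by Lemma \ref{basic}(ii). By Lemma \ref{basic}(i), the function $U^p+V^p-(V+W)^p$ and its $\partial_0$-derivative are bounded by
$$
C\big(U^{p-1}\psi+V^{p-1}W+VW^{p-1}\big).
$$
The first term has $L^q$-norm $\lesssim a\tau$. The other two are at most $CV(U+U^{p-1})$ in $B$ and at most $CVW$ outside $B$. We conclude by Lemma \ref{basic}(iii)--(iv) and the Sobolev and trace inequalities.
\end{proof}

Next we compute the energy. Set $F_0=J(V)+\frac1NS^{N/2}$, which does not depend on $(a,\xi)$.

\begin{lem}\label{energy}
If $\eta$ is small, then uniformly in $\mathcal I\times\overline{\mathcal D}$,
\begin{align*}
J(V+W)&=F_0+\tfrac12\Theta-(c_0+o(1))\,aV(\xi),\\
\partial_0J(V+W)&=\tfrac12\partial_0\Theta-(c_0+o(1))\,aV(\xi).
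\end{align*}
\end{lem}

\begin{proof}
We call a term negligible if both it and its $\partial_0$-derivative are $\lesssim E^{4/3}$. For small $\eta$, such terms are $o(aV(\xi))$. Since $\langle V,W\rangle=\int V^pW$, we have
$$
J(V+W)=J(V)+J(W)-\int_{\Oe}VW^p-\int_{\Oe}\rho_1,
$$
where
$$
\rho_1=\frac{(V+W)^{p+1}-V^{p+1}-W^{p+1}}{p+1}-V^pW-VW^p .
$$
Distinguishing the cases $W\leq V$ and $V\leq W$, we see that
$$
|\rho_1|+|\partial_0\rho_1|\leq C(V^{p-1}W^2+V^2W^{p-1}).
$$
The integral of the right-hand side over $B$ is $\lesssim(\tau^{p-1}+\tau^2)E\lesssim E^{4/3}$. Outside $B$, the right-hand side is at most $C(VW)^s\lesssim E^{4/3}$. So $\int\rho_1$ is negligible.

By Lemma \ref{basic}(ii), we may compute $J(W)$ over $\R^N$ with a negligible error. The result is
$$
\frac12\int U^pW-\frac1{p+1}\int W^{p+1}=\frac1NS^{N/2}+\frac12\Theta-\int\rho_2,
$$
where $\rho_2=\frac{W^{p+1}-U^{p+1}}{p+1}+U^p\psi$. We have $|\rho_2|+|\partial_0\rho_2|\leq CU^{p-1}\psi^2$, and
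$$
\int U^{p-1}\psi^2\leq\|\psi\|_\infty^2\int_BU^{p-1}+\int_{\R^N\setminus B}U^{p+1}\lesssim\tau^2E+a^{p+1}\lesssim E^{4/3}.
$$

Finally, $\int VW^p-\int_BVU^p$ is negligible, because
$$
\int_BVU^{p-1}\psi\lesssim\tau^2E,\qquad\int_{\Oe\setminus B}VW^p\lesssim Ea^{p-1}\lesssim E^2 .
$$
Harnack's inequality and the interior gradient estimate give $|V-V(\xi)|\leq CV(\xi)r$ in $B$. Since $\int rU^p=Ca\delta$ and $\int U^p=\int\partial_0(U^p)=c_0a$, both $\int_BVU^p$ and its $\partial_0$-derivative equal $(c_0+o(1))aV(\xi)$.
\end{proof}

\section{Invertibility of the linearized operator}\label{sec5}
Let $Z_i=\partial_iW$ for $0\leq i\leq N$. We denote by $\Pi$ the orthogonal projection of $H$ onto $X=\{Z_0,\dots,Z_N\}^\perp$.

\begin{prop}\label{linear}
For small $\eta$ and $\ep$, the operator $\Pi J''(V+W):X\to X$ is invertible, and its inverse has norm at most $C\ep^{-K}$.
\end{prop}

We write $A_V=A[V^{p-1}]$ and $A_U=A[U^{p-1}]$, and we first consider the bubble alone.

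\begin{lem}\label{bubble}
The matrix $(\langle Z_i,Z_j\rangle)$ converges to a positive definite matrix as $\ep\to0$. Moreover, $\|\Pi(I-A_U)\phi\|\geq c\|\phi\|$ for all $\phi\in X$.
\end{lem}

\begin{proof}
As in Lemma \ref{error},
\begin{equation}\label{Zi}
\langle Z_i,\phi\rangle=p\int_{\Oe}U^{p-1}\partial_iU\,\phi+o(1)\|\phi\|,\qquad\|(I-A_U)Z_i\|=o(1).
\end{equation}
Taking $\phi=Z_j$ gives the first claim.

If the second claim fails, there are $\ep\to0$ and $\phi\in X$ with $\|\phi\|=1$ and $\Pi(I-A_U)\phi\to0$. By \eqref{Zi}, $(I-A_U)\phi\to0$. Along a subsequence, the functions $a\,\phi(\xi+\delta\,\cdot)$ converge weakly on compact sets to a solution $\hat\phi\in D^{1,2}(\R^N)$ of $-\Delta\hat\phi=pU_{1,0}^{p-1}\hat\phi$. Every such solution is a linear combination of the derivatives of $U_{\delta,\xi}$ with respect to $\delta$ and $\xi$ at $(1,0)$; see \cite{BE}. By \eqref{Zi}, $\hat\phi$ is orthogonal to these derivatives for the weight $U_{1,0}^{p-1}$. Hence $\hat\phi=0$, and so $\int U^{p-1}\phi^2\to0$. But then $1=\langle(I-A_U)\phi,\phi\rangle+p\int U^{p-1}\phi^2\to0$.
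\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
We use the factorization
$$
J''(V+W)=(I-A_V)(I-A_U)-A_VA_U-A[m],
$$
where $m=(V+W)^{p-1}-V^{p-1}-U^{p-1}$. We claim that
\begin{equation}\label{small}
\|A[m]\|+\|A_VA_U\|+\|A_V(I-\Pi)\|\leq e^{-c/\ep}.
\end{equation}

Outside $B$ we have $|m|\leq Ca$. In $B$ we have $|m|\leq C(V+\psi)(1+U)^{p-2}$, so that $\|m\|_{L^{N/2}(B)}\lesssim\tau$. This bounds the first term.

The function $A_V\phi$ solves a Neumann problem with right-hand side $pV^{p-1}\phi$. The $H^2$-estimate is uniform in $\ep$, and $H^2\subset L^{10}$ for $N\leq5$. Hence $\|A_V\phi\|_{10}\leq C\|\phi\|$. By H\"older's inequality with $\frac1t=\frac25+\frac1N$,
$$
\|A_VA_U\|=\|A_UA_V\|\leq C\|U^{p-1}\|_t\leq C\delta^{\frac{2N}5-1}.
$$
Lastly, $\|A_VZ_i\|\leq C\|W\|_2\leq C\Theta^{1/2}$. This proves \eqref{small}.

Let $\phi\in X$ and $f=\Pi(I-A_U)\phi$. By \eqref{small} and its adjoint,
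$$
\Pi J''(V+W)\phi=(I-A_V)f+O(e^{-c/\ep}\|\phi\|).
$$
By Proposition \ref{layer} and Lemma \ref{bubble}, the norm of the right-hand side is at least $c\ep^K\|\phi\|$. The operator is self-adjoint on $X$, so it is invertible.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{sec6}
\noindent{\bf Step 1.} The reduction.

By Lemma \ref{error}, Proposition \ref{linear}, and \eqref{third}, the contraction principle gives a unique small $\phi=\phi(a,\xi)\in X$ such that $v=V+W+\phi$ satisfies
$$
J'(v)=\sum_{i=0}^N\gamma_iZ_i,\qquad\|\phi\|+|\gamma|\lesssim E .
$$
By the implicit function theorem, $F(a,\xi)=J(v)$ is of class $C^2$ near $\mathcal I\times\overline{\mathcal D}$. Differentiating $\langle Z_i,\phi\rangle=0$, we get
\begin{equation}\label{dF}
\partial_jF=\sum_i\gamma_i\big(\langle Z_i,Z_j\rangle-\langle\partial_jZ_i,\phi\rangle\big).
\end{equation}
Here $\|\partial_jZ_i\|\leq C\|U^p\|_q\leq C$. By Lemma \ref{bubble}, $\gamma=0$ at any critical point of $F$. The corresponding $v$ then solves \eqref{scaled}.

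Taylor's formula, \eqref{third}, and \eqref{dF} give
\begin{align*}
F&=J(V+W)+O\big(\|R\|\|\phi\|+\|\phi\|^2\big),\\
\partial_0F&=\partial_0J(V+W)+\langle\partial_0R,\phi\rangle+O\big(\|\phi\|^2+|\gamma|\|\phi\|\big).
\end{align*}
All the corrections are $\lesssim E^2$. Lemmas \ref{energy} and \ref{basic}(v) therefore yield
\begin{equation}\label{F}
\begin{aligned}
F&=F_0+\tfrac12\Theta-(c_0+o(1))aV(\xi),\\
\partial_0F&=\big(\tfrac s2+o(1)\big)\Theta-(c_0+o(1))aV(\xi).
\end{aligned}
\end{equation}

\smallskip
\noindent{\bf Step 2.} The shape of $F$.

On $\overline{\mathcal D}$ we have $\tau^{1+o(1)}\leq V\leq\tau^{1-\eta+o(1)}$, and $\Theta/a=a^{s-1}\tau^{o(1)}$. Hence $\partial_0F<0$ at the left endpoint of $\mathcal I$, and $\partial_0F>0$ at the right endpoint.

At any point where $\partial_0F=0$, \eqref{F} gives $a^{s-1}=V(\xi)\tau^{o(1)}$ and
$$
F-F_0=-\Big(1-\frac1s+o(1)\Big)c_0aV(\xi)=-V(\xi)^{\frac s{s-1}}\tau^{o(1)} .
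$$
Set $\ell=F_0-E^{1-\eta/2}$, and let $\xi_0$ be a maximum point of $d$. By \eqref{decay}, we conclude that
\begin{equation}\label{link}
F<\ell\quad\mbox{on }\{\partial_0F=0\}\cap(\mathcal I\times\partial\mathcal D),\qquad\min_{\mathcal I}F(\cdot,\xi_0)>\ell .
\end{equation}

\smallskip
\noindent{\bf Step 3.} A critical point.

Consider the flow of the Lipschitz vector field $-(\partial_aF,\ \dist(\xi,\R^N\setminus\mathcal D)\nabla_\xi F)$. By Step 2, it maps $\mathcal I\times\overline{\mathcal D}$ into itself for positive times. It leaves $\xi$ fixed when $\xi\in\partial\mathcal D$.

Suppose that $F$ has no critical point in $\mathcal I\times\mathcal D$. By \eqref{link}, $F$ then decreases at a definite rate on the compact set $\{F\geq\ell\}$. So at some finite time the flow has carried all of $\mathcal I\times\overline{\mathcal D}$ into $\{F<\ell\}$. Fix $a_0\in\mathcal I$, and send $\xi$ to the second component of the image of $(a_0,\xi)$ at that time. This map is continuous on $\overline{\mathcal D}$ and is the identity on $\partial\mathcal D$. By degree theory, it takes the value $\xi_0$. This contradicts \eqref{link}.

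\smallskip
\noindent{\bf Step 4.} Conclusion.

For every small $\eta$ and all large $\mu\notin\mathcal R$, we have found a solution $v=V+U_{\delta,\xi}-\psi+\phi$ with $(a,\xi)\in\mathcal I\times\mathcal D$. Both $\psi$ and $\phi$ tend to zero in $L^{p+1}(\Oe)$. We let $\eta\to0$ slowly as $\mu\to\infty$, and add a bounded interval to $\mathcal R$.

Returning to the original variables, put $\xi_\mu=\ep\xi$ and $\delta_\mu=\ep\delta$. The definitions of $\mathcal I$ and $\mathcal D$ give the stated limits, with $\kappa_N=\frac2{(N-2)(s-1)}$. By \eqref{decay}, the part coming from $V$ tends to zero locally uniformly in $\Omega$ and produces the stated measure on $\partial\Omega$. \qed

\section{The proof of Theorem \ref{T2}}\label{sec7}
Here we work in $\Omega$ with $\mu\geq1$. Now $H$ is the space of even functions in $H^1(\Omega)$, with $\|u\|^2=\int(|\nabla u|^2+\mu u^2)$, and $J(u)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}$. Nonzero critical points of $J$ in $H$ solve \eqref{lnt}. We put $\Sigma=S^{N/2}$.

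We have no nondegeneracy result for the background in this case. We shall instead minimize $J$ under two constraints of Nehari type.

We recall the concentration-compactness principle \cite{L,LPT}. Let $u_k$ be bounded for the norms associated with $\mu_k$, with $u_k\to0$ in $L^2$. Along a subsequence,
$$
(u_k)_+^{p+1}\rightharpoonup\omega,\qquad|\nabla u_k|^2+\mu_ku_k^2\rightharpoonup\sigma\qquad\mbox{on }\overline\Omega .
$$
The measure $\omega$ is purely atomic, and $\sigma(\{x\})\geq S_x\,\omega(\{x\})^{\frac2{p+1}}$. Here $S_x=S$ for $x\in\Omega$, and $S_x=2^{-2/N}S$ for $x\in\partial\Omega$.

We call $x$ \emph{heavy} if $\omega(\{x\})\geq S_x^{N/2}$. This threshold is $\Sigma$ inside $\Omega$ and $\Sigma/2$ on the boundary. At an atom which is not heavy, $\sigma(\{x\})>\omega(\{x\})$. Consequently, for continuous $\chi\geq0$,
\begin{equation}\label{heavy}
\int\chi\,d\sigma=\int\chi\,d\omega>0\quad\Longrightarrow\quad\{\chi>0\}\mbox{ contains a heavy point.}
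\end{equation}
Since $\omega$ is even, a heavy point $x$ satisfies $\omega(\{x,-x\})\geq\Sigma$. Equality is possible only if $x=0$ or $x\in\partial\Omega$.

In particular, let $u_n$ be a Palais--Smale sequence for a fixed $\mu$. It is bounded, and along a subsequence it converges weakly to a critical point $u$. By the Brezis--Lieb lemma, $\|u_n-u\|^2-\int(u_n-u)_+^{p+1}\to0$ and $J(u_n)=J(u)+\frac1N\|u_n-u\|^2+o(1)$. Applying \eqref{heavy} to $u_n-u$ with $\chi=1$, we obtain
\begin{equation}\label{PS}
\mbox{either}\quad u_n\to u,\qquad\mbox{or}\quad\limsup J(u_n)\geq J(u)+\Sigma/N .
\end{equation}

\subsection{The background}
\begin{lem}\label{ground}
The level $m_1=\inf\{J(u):u\in H\setminus\{0\},\ J'(u)u=0\}$ is less than $\Sigma/N$, and it is attained by a solution $u_*$. Every sequence $\mu\to\infty$ has a subsequence along which $u_*^{p+1}\rightharpoonup\frac\Sigma2(\dirac_P+\dirac_{-P})$ for some $P\in\partial\Omega$.
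\end{lem}

\begin{proof}
The mean curvature is positive at a point of $\partial\Omega$ farthest from the origin. By \cite{AM,W}, in any neighborhood of a point of positive mean curvature there is a truncated bubble $\varphi\geq0$ with $\|\varphi\|^2<2^{-2/N}S\|\varphi\|_{p+1}^2$. The even function $\varphi(x)+\varphi(-x)$ has Sobolev quotient less than $S$. So $m_1<\Sigma/N$. Since $m_1$ is the mountain pass level, it is attained by \eqref{PS}.

We have $c\leq\|u_*\|^2=\int u_*^{p+1}<\Sigma$. Thus $u_*\to0$ in $L^2$ as $\mu\to\infty$. By \eqref{heavy}, the limit measure is either the stated one or $\Sigma\dirac_0$.

We exclude the second case by a localized Pohozaev identity, as in \cite{DHV}. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. Choose a smooth $\theta$ which vanishes near $0$ and equals $1$ on $\{\zeta<1\}$. Testing the equation with $\theta^2u_*$ gives
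$$
\|\theta u_*\|^2=\int\theta^2u_*^{p+1}+\int|\nabla\theta|^2u_*^2 .
$$
If the limit is $\Sigma\dirac_0$, then the first integral is $o(1)\|\theta u_*\|^2$ by the H\"older and Sobolev inequalities. Hence $\|\theta u_*\|^2\leq C\int u_*^2$. Testing the equation with $\zeta(x\cdot\nabla u_*+\frac{N-2}2u_*)$, we then get
$$
\mu\int_\Omega u_*^2\leq C\int_{\{\zeta<1\}}\big(|\nabla u_*|^2+\mu u_*^2+u_*^{p+1}\big)\leq C\|\theta u_*\|^2\leq C\int_\Omega u_*^2 .
$$
This is impossible for large $\mu$.
\end{proof}

\subsection{The constraints}
Fix $\rho>0$ with $\overline B_{4\rho}\subset\Omega$, where the balls are centered at $0$. Let $\chi_0$ be a radial cut-off function equal to $1$ on $B_{2\rho}$ and to $0$ outside $B_{3\rho}$. Put $\chi_1=1-\chi_0$, $\mathcal A=B_{4\rho}\setminus\overline B_\rho$, and $\Phi_i(u)=J'(u)[\chi_iu]$. We define $\mathcal N_\mu$ as the closed set of all $u\in H$ such that
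\begin{equation}\label{N}
\Phi_i(u)=0,\quad\int\chi_iu_+^{p+1}\geq\frac\Sigma2\quad(i=0,1),\qquad\int_{\mathcal A}u_+^{p+1}\leq\frac\Sigma4 .
\end{equation}
On this set, $NJ(u)=\|u\|^2=\int u_+^{p+1}$.

\begin{lem}\label{shape}
Let $\mu_k\geq1$ and $u_k\in\mathcal N_{\mu_k}$, with $J(u_k)\leq2\Sigma/N$ and $u_k\to0$ in $L^2$. Then, along a subsequence,
$$
\omega=\sigma=\Sigma\big(\dirac_0+\tfrac12\dirac_P+\tfrac12\dirac_{-P}\big)\quad\mbox{for some }P\in\partial\Omega .
$$
Moreover, the matrix $(\Phi_i'(u_k)[\chi_ju_k])_{i,j}$ tends to $-(p-1)\Sigma$ times the identity.
\end{lem}

\begin{proof}
The constraints give $\int\chi_i\,d\sigma=\int\chi_i\,d\omega>0$ for $i=0,1$, and $\omega(\mathcal A)\leq\Sigma/4$. By \eqref{heavy}, there is one heavy point in $\overline B_\rho$ and another outside $B_{4\rho}$. The total mass of $\omega$ is at most $2\Sigma$, so $\omega$ has the stated form. Then $\sigma\geq\omega$, and the two measures have the same mass. The entries of the matrix tend to $\int\chi_i\chi_j\,(2\,d\sigma-(p+1)\,d\omega)$.
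\end{proof}

The next lemma is where the background sustains the bubble. The computation is of the type used in \cite{Tar} to find a second solution.

\begin{lem}\label{test}
For large $\mu$, we have $m_2:=\inf_{\mathcal N_\mu}J<m_1+\Sigma/N$.
\end{lem}

\begin{proof}
By Lemma \ref{ground}, for large $\mu$ we have $\int\chi_1u_*^{p+1}\geq\Sigma/2$ and $\int_{\mathcal A}u_*^{p+1}\leq\Sigma/4$. We fix such a $\mu$ and let $\delta\to0$.

The function $\widehat U(x)=\chi_0(3x)U_{\delta,0}(x)$ is supported in $\overline B_\rho$. With $a=\delta^{\frac{N-2}2}$, and because $N\leq5$,
$$
\|\widehat U\|^2=\Sigma+o(a),\qquad\int\widehat U^{p+1}=\Sigma+o(a),\qquad\int u_*\widehat U^p=(c_0+o(1))\,a\,u_*(0).
$$
Let $u=u_*+t\widehat U$. Then $\Phi_1(u)=\Phi_1(u_*)=0$, while $\Phi_0(u)\to(t^2-t^{p+1})\Sigma$ uniformly for $t\in[\frac12,2]$. So we can choose $t=t_\delta\to1$ such that $u\in\mathcal N_\mu$.

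Since $p+1\geq3$, for all $x,y\geq0$ we have
$$
(x+y)^{p+1}\geq x^{p+1}+y^{p+1}+(p+1)(x^py+xy^p).
$$
Indeed, one may assume $y\leq x=1$ and use the Taylor polynomial of degree three. Together with $\langle u_*,\widehat U\rangle=\int u_*^p\widehat U$, this gives
$$
J(u)\leq J(u_*)+J(t\widehat U)-t^p\int u_*\widehat U^p\leq m_1+\frac\Sigma N-(c_0+o(1))\,a\,u_*(0).
$$
The result follows because $u_*(0)>0$.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{shape} and an argument by contradiction, the following holds for large $\mu$. At every $u\in\mathcal N_\mu$ with $J(u)\leq2\Sigma/N$, the inequalities in \eqref{N} are strict, and the matrix $(\Phi_i'(u)[\chi_ju])$ has a uniformly bounded inverse. In particular, $\mathcal N_\mu$ is a $C^1$ manifold of codimension two near such a point.

Fix such a $\mu$. We have $m_2<2\Sigma/N$. Ekeland's principle provides $u_n\in\mathcal N_\mu$ and multipliers $\alpha_{i,n}$ with
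$$
J(u_n)\to m_2,\qquad J'(u_n)-\alpha_{0,n}\Phi_0'(u_n)-\alpha_{1,n}\Phi_1'(u_n)\to0 .
$$
Testing with $\chi_ju_n$ shows that $\alpha_{i,n}\to0$. So $u_n$ is a Palais--Smale sequence.

Let $u_\mu$ be a weak limit of a subsequence. If $u_\mu=0$, then Lemma \ref{shape} gives $m_2=2\Sigma/N$, which is false. Hence $J(u_\mu)\geq m_1$. By \eqref{PS} and Lemma \ref{test}, the convergence is strong. Thus $u_\mu\in\mathcal N_\mu$ solves \eqref{lnt}, and $\int u_\mu^{p+1}=Nm_2<2\Sigma$. As $\mu\to\infty$, we have $u_\mu\to0$ in $L^2$, and Lemma \ref{shape} yields \eqref{three}. \qed

\section{The proof of Theorem \ref{T3}}\label{sec8}
Now $N\geq3$ is arbitrary. We separate the solution from its background and apply the Pohozaev identity to the difference. This device is familiar from uniqueness results for supercritical problems \cite{Sch}.

Let $B=B_\rho(x_0)$, and omit the index $k$. The solutions are uniformly bounded in a neighborhood of $\partial B$. So $-\Delta u+\frac\mu2u\leq0$ there for large $\mu$. By comparison, $u\leq Ce^{-c\sqrt\mu}$ in a smaller fixed neighborhood. Set
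$$
v(y)=\mu^{-\frac{N-2}4}u(x_0+y/\sqrt\mu),\qquad R=\rho\sqrt\mu .
$$
Then $-\Delta v+v=v^p$ in $B_{R+3}$, and for some $c_1>0$,
$$
v\leq m:=e^{-c_1R}\quad\mbox{on }B_{R+3}\setminus B_{R-3}.
$$

Both $v$ and the constant $m$ are supersolutions of the problem
$$
-\Delta h+h=h^p\ \mbox{ in }B_R,\qquad h=v\ \mbox{ on }\partial B_R .
$$
Monotone iteration starting from $0$ gives a solution with $0<h\leq\min\{v,m\}$. By Lemma \ref{grad}, $|\nabla h|\leq Ch$.

The function $z=v-h\geq0$ vanishes on $\partial B_R$ and solves $-\Delta z+z=\mathcal F_z(h,z)$, where
$$
\mathcal F(h,z)=\frac{(h+z)^{p+1}-h^{p+1}}{p+1}-h^pz .
$$
We multiply the equation by $y\cdot\nabla z+\frac{N-2}2z$. By homogeneity, $N\mathcal F=\frac{N-2}2(z\mathcal F_z+h\mathcal F_h)$. Hence
$$
\int_{B_R}z^2+\frac R2\int_{\partial B_R}|\nabla z|^2=\int_{B_R}\Big(\frac{N-2}2h+y\cdot\nabla h\Big)\mathcal F_h\leq CR\int_{B_R}h\,\mathcal F_h .
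$$
By Taylor's formula,
$$
0\leq\mathcal F_h=(h+z)^p-h^p-ph^{p-1}z\leq C\max\{h^{p-2},v^{p-2}\}\,z^2 .
$$

If $N\geq6$, then $p\leq2$ and the maximum equals $h^{p-2}$. So $\int z^2\leq CRm^{p-1}\int z^2$. For large $R$ this forces $z=0$, and therefore $v\leq m$ in $B_R$.

If $N\leq5$, the maximum equals $v^{p-2}$. So either $z=0$, or
$$
CRm\,\big(\sup_{B_R}v\big)^{p-2}\geq1 .
$$
Scaling back gives the stated alternative.

An isolated point of $\mathcal S$ in $\Omega$ is the center of a ball as above, so it cannot exist when $N\geq6$. If the energy is bounded, every subsequence has a further subsequence for which $\mathcal S$ is finite. Each point of $\Omega$ is then the center of such a ball, and the last assertion follows. \qed

\appendix
\section{Two elliptic estimates}
The first estimate is classical.

\begin{lem}\label{epsreg}
Let $\Omega'=\Oe$ with $\ep\leq1$, and let $C_0,\rho>0$. There are $\eta_0=\eta_0(\Omega,C_0)>0$ and $C=C(\Omega,C_0,\rho)$ with the following property. Suppose that $0\leq M\leq1$ and that $0\leq z\in H^1(\Omega')$ satisfies, in the weak sense in $B_{2\rho}(x)$,
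$$
-\Delta z\leq C_0(z+z^p)+M\ \mbox{ in }\Omega',\qquad\partial_\nu z\leq0\ \mbox{ on }\partial\Omega' .
$$
If $\|z\|_{L^{p+1}(\Omega'\cap B_{2\rho}(x))}\leq\eta_0$, then
$$
\sup_{\Omega'\cap B_\rho(x)}z\leq C\big(\|z\|_{L^{p+1}(\Omega'\cap B_{2\rho}(x))}+M\big).
$$
\end{lem}

\begin{proof}
The function $f=z+M$ satisfies $-\Delta f\leq C(1+z^{p-1})f$. We test with $\theta^2f\min\{f,j\}^{p-1}$, where $\theta$ is a cut-off function. The term containing $z^{p-1}$ is absorbed by Sobolev's inequality if $\eta_0$ is small. Letting $j\to\infty$ bounds $f$ in $L^{(p+1)^2/2}$ on a smaller ball. Then $z^{p-1}$ is bounded in $L^t$ for some $t>N/2$, and Moser's local bound applies.
\end{proof}

Solutions of \eqref{lnt} satisfy $-\Delta u\leq u^p$. So if $u_k^{p+1}\rightharpoonup\omega$ on $\overline\Omega$, every point of $\mathcal S$ is an atom of $\omega$ of mass at least $\eta_0^{p+1}$. The same applies locally in $\Omega$. In particular, the interior blow-up points in Theorems \ref{T1} and \ref{T2} are isolated.

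\begin{lem}\label{grad}
Let $R\geq10$. Let $v>0$ solve $-\Delta v+v=v^p$ in $B_{R+3}$, with $v\leq1$ outside $B_{R-3}$. Let $h$ solve the same equation in $B_R$, with $0<h\leq\min\{v,1\}$ and $h=v$ on $\partial B_R$. Then $|\nabla h|\leq Ch$ in $B_R$, where $C$ depends only on $N$.
\end{lem}

\begin{proof}
We have $|\Delta h|\leq h$ in $B_R$, and $|\Delta v|\leq v$ outside $B_{R-3}$. Let $y_0\in\partial B_R$. By Harnack's inequality and the interior gradient estimate, $v$ is comparable to $v(y_0)$ in $B_2(y_0)$, and $|\nabla v|\leq Cv(y_0)$ there.

The function $z=v-h$ vanishes on $\partial B_R$ and satisfies $|z|+|\Delta z|\leq Cv(y_0)$ in $B_2(y_0)\cap B_R$. The boundary gradient estimate gives $|\nabla z|\leq Cv(y_0)$ in $B_1(y_0)\cap B_R$. Hence there is $d_0=d_0(N)>0$ such that $h\geq v/2$ and $|\nabla h|\leq Cv$ within distance $d_0$ of $\partial B_R$. At the remaining points, we apply Harnack's inequality and the interior gradient estimate to $h$.
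\end{proof}

\begin{thebibliography}{DMRW}

\bibitem[AM]{AM} Adimurthi and G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear analysis, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem[APY]{APY} Adimurthi, F. Pacella, and S. L. Yadava, \emph{Interaction between the geometry of the boundary and positive solutions of a semilinear Neumann problem with critical nonlinearity}, J. Funct. Anal. 113 (1993).

\bibitem[BE]{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).

\bibitem[BCR]{BCR} D. Bonheure, J.-B. Casteras, and C. Rom\'an, \emph{Unbounded mass radial solutions for the Keller--Segel equation in the disk}, arXiv:1709.10471.

\bibitem[CNY]{CNY} D. Cao, E. S. Noussair, and S. Yan, \emph{Existence and nonexistence of interior-peaked solution for a nonlinear Neumann problem}, Pacific J. Math. 200 (2001).

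\bibitem[DMRW]{DMRW} M. del Pino, M. Musso, C. Rom\'an, and J. Wei, \emph{Interior bubbling solutions for the critical Lin--Ni--Takagi problem in dimension 3}, J. Anal. Math. 137 (2019).

\bibitem[DHV]{DHV} O. Druet, E. Hebey, and M. Vaugon, \emph{Pohozaev type obstructions and solutions of bounded energy for quasilinear elliptic equations with critical Sobolev growth. The conformally flat case}, Nonlinear Anal. 51 (2002).

\bibitem[E]{E} P. Esposito, \emph{Interior estimates for some semilinear elliptic problem with critical nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).

\bibitem[GGZ]{GGZ} N. Ghoussoub, C. Gui, and M. Zhu, \emph{On a singularly perturbed Neumann problem with the critical exponent}, Comm. Partial Differential Equations 26 (2001).

\bibitem[GW]{GW} C. Gui and J. Wei, \emph{On multiple mixed interior and boundary peak solutions for some singularly perturbed Neumann problems}, Canad. J. Math. 52 (2000).

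\bibitem[K]{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1976.

\bibitem[LNT]{LNT} C.-S. Lin, W.-M. Ni, and I. Takagi, \emph{Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations 72 (1988).

\bibitem[L]{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985).

\bibitem[LPT]{LPT} P.-L. Lions, F. Pacella, and M. Tricarico, \emph{Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions}, Indiana Univ. Math. J. 37 (1988).

\bibitem[MM1]{MM1} A. Malchiodi and M. Montenegro, \emph{Boundary concentration phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl. Math. 55 (2002).

\bibitem[MM2]{MM2} A. Malchiodi and M. Montenegro, \emph{Multidimensional boundary layers for a singularly perturbed Neumann problem}, Duke Math. J. 124 (2004).

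\bibitem[NPT]{NPT} W.-M. Ni, X.-B. Pan, and I. Takagi, \emph{Singular behavior of least-energy solutions of a semilinear Neumann problem involving critical Sobolev exponents}, Duke Math. J. 67 (1992).

\bibitem[R]{Rey} O. Rey, \emph{The question of interior blow-up points for an elliptic Neumann problem: the critical case}, J. Math. Pures Appl. 81 (2002).

\bibitem[S]{Sch} R. Schaaf, \emph{Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000).

\bibitem[T]{Tar} G. Tarantello, \emph{On nonhomogeneous elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992).

\bibitem[WW]{WW} L. Wang and J. Wei, \emph{Solutions with interior bubble and boundary layer for an elliptic problem}, Discrete Contin. Dyn. Syst. 21 (2008).

\bibitem[WZ]{WZ} L. Wang and C. Zhao, \emph{Solutions with clustered bubbles and a boundary layer of an elliptic problem}, Discrete Contin. Dyn. Syst. 34 (2014).

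\bibitem[W]{W} X.-J. Wang, \emph{Neumann problems of semilinear elliptic equations involving critical Sobolev exponents}, J. Differential Equations 93 (1991).

\bibitem[WY]{WY} J. Wei and S. Yan, \emph{New solutions for nonlinear Schr\"odinger equations with critical nonlinearity}, J. Differential Equations 237 (2007).

\end{thebibliography}

\end{document}
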